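# Universal scaling limits of maximal entropy random walks on graphs with asymptotically periodic legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duboux and Offret obtained three scaling limits for maximal entropy random walks on the nearest-neighbour spider. We treat graphs with finitely many periodic legs of equal spectral radius and jumps of finite variance, perturbed by an arbitrary matrix with finite first moment. We classify all maximal entropy random walks on these graphs and find their scaling limits through the whole critical window. The first-moment condition cannot be replaced by a lower moment.

## 1. Previous results and what is new

Let $A$ be an irreducible nonnegative matrix on a countable set, and let $\rho=\limsup_n A^n(o,o)^{1/n}$. A *maximal entropy random walk* (MERW) is a Markov chain with kernel
$$A(x,y)\frac{\psi(y)}{\rho\,\psi(x)},\qquad\text{where }\psi>0\text{ and }A\psi=\rho\psi .$$

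**Known results.**

- Duboux and Offret [DO, Theorems 4.1–4.3] treat $N$ nearest-neighbour half-lines whose weights are changed at the common vertex only. Their limits are Walsh Brownian motion, the same process with an inward drift, and three-dimensional Bessel processes. For one half-line with uniform jumps of range $k$, they obtain the Bessel limit under a sufficient condition for transience [DO, Theorem 5.1]. Later work on infinite graphs [DGO, AAK] concerns speed, existence and localisation.
- For a fixed stochastic matrix, Pavlyukevich and Pilipenko [PP] prove convergence to Walsh Brownian motion. They allow i.i.d. centred steps of finite variance on each ray and integrable jumps at the vertex. The 2026 survey [Pi] asks for a wide class of sufficient conditions for this convergence. Dolgopyat and Goldsheid [DG] obtain skew Brownian limits for fixed stochastic kernels with bounded jumps on a strip.
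- For wetting and pinning at a single site, the critical and near-critical regimes are studied in [CGZ, So]. Shrinking strips are studied in [DeO].

**New results.** To my knowledge the following are new.

1. *Universality* (Theorems A and B). The legs may be different periodic strips, nonreversible, with unbounded jumps of finite variance. The perturbation need not be stochastic or finitely supported. It may join different legs, and it may depend on the scaling parameter.
2. *The whole critical window* (Theorem B). An explicit parameter $\kappa\in[-\infty,\infty]$ determines the regime. The limits in [DO] correspond to $-\infty<\kappa\le0$ and, for fixed weights, to $\kappa=\infty$. The range $0<\kappa<\infty$ is not covered there even for the spider.
3. *Two questions left open in [DO, §5]* (Section 7). The "true spider lattice" has no nonsymmetric positive $\rho$-eigenfunction. For the range-$k$ model we determine $\rho$ and the phase for all weights.
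4. *Sharpness* (Section 7). The moment exponent is optimal, and the one additional hypothesis that we use at $\kappa=\infty$ cannot be dropped.

The limit laws themselves are known from penalisation theory [RVY, Na]. Tilting a recurrent chain by its number of returns is the standard device of pinning theory. I also borrow the "3G inequality" method from the theory of Schrödinger operators, Khas'minskii's moment argument, and the martingale identification of the limit used in [PP].

## 2. Statements

### 2.1 The graphs

Fix nonempty finite sets $K,F_1,\dots,F_N$ and a root $o\in K$. Put
$$G_i=\{1,2,\dots\}\times F_i,\qquad G=K\sqcup G_1\sqcup\dots\sqcup G_N .$$
The *level* of $x=(n,a)$ is $|x|=n$, and $|x|=0$ on $K$.

For each $i$, let $S_i$ be an irreducible stochastic matrix on $\mathbb Z\times F_i$ that is invariant under shifts of the level. Let $\pi_i$ be the stationary law of the $F_i$-coordinate. We assume that the level increments have finite second moments, and mean zero under $\pi_i$.

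Let $A_0$ equal $S_i$ on $G_i\times G_i$ and vanish elsewhere. Define
$$\|V\|=\sum_{x,y\in G}(1+|x|+|y|)\,|V(x,y)| .$$
Call $A$ **admissible** if it is nonnegative and irreducible and $\|A-A_0\|<\infty$.

That $S_i$ is stochastic and centred is a normalisation. MERWs do not change when $A(x,y)$ is replaced by $A(x,y)\gamma(y)/(\lambda\gamma(x))$. For irreducible periodic weights of finite range, tilt a jump of size $k$ by $e^{tk}$, and choose $t$ to minimise the Perron root $\lambda$ of the resulting $F_i\times F_i$ matrix. Taking $\gamma(n,a)$ to be $e^{tn}$ times the Perron vector gives a centred stochastic matrix. So the class covers every irreducible graph formed by attaching finite-range periodic half-strips of equal spectral radius to a finite graph by finitely many edges.

Since the drift is zero, the Poisson equation on $F_i$ gives $\chi_i$ such that $n+\chi_i(a)$ is $S_i$-harmonic. Let $\sigma_i^2$ be the stationary variance of its increments, which is positive by irreducibility. Set
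$$r(n,a)=\frac{n+\chi_i(a)}{\sigma_i},$$
choosing the additive constant so that $r\ge1$ on $G_i$. Set $r=1$ on $K$. Then $r(x)\asymp1+|x|$ on $G$.

Let $z_i=r\mathbf 1_{G_i}$. The map $z=(z_1,\dots,z_N)$ sends $G$ into the star $\mathcal S\subset\mathbb R^N$, the union of the nonnegative coordinate axes.

### 2.2 Classification

Let $B$ be $A$ restricted to $G\setminus\{o\}$. Let $g=\sum_{n\ge0}B^n$, extended by zero when either argument is $o$. Put $u(o)=u^*(o)=1$ and, for $x\ne o$,
$$u(x)=\sum_y g(x,y)A(y,o),\qquad u^*(x)=\sum_yA(o,y)g(y,x).$$
The total weight of first-return loops at $o$ is
$$f=f(A)=(Au)(o)\in(0,\infty].$$

**Theorem A.** *Let $A$ be admissible. If $f<\infty$, the limits*
$$c_i=\lim_{x\to\infty,\ x\in G_i}u(x),\qquad c_i^*=\lim_{n\to\infty}\sum_{a\in F_i}u^*(n,a)$$
*exist in $(0,\infty)$. There are three phases.*

1. *If $1<f\le\infty$, then $\rho>1$. The MERW is unique and positive recurrent.*
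2. *If $f=1$, then $\rho=1$. The MERW is unique and null recurrent, with $\psi=u$.*
3. *If $f<1$, then $\rho=1$. The positive solutions of $A\psi=\psi$, $\psi(o)=1$ form a simplex with exactly $N$ vertices $\psi_1,\dots,\psi_N$. The MERW of $\psi_i$ tends to infinity in $G_i$ almost surely.*

In phase 3, a finite path from $x$ to $y$ has probability equal to its weight times $\psi(y)/\psi(x)$. So the MERW of $\psi=\sum\mu_i\psi_i$ started at $x$ is the mixture of the $N$ extremal MERWs with weights
$$m_i=\mu_i\psi_i(x)/\psi(x).\tag{2.1}$$
We call $m$ its *exit law*. When $f<\infty$ we define
$$\alpha=\frac12\sum_i\sigma_ic_ic_i^*,\qquad p_i=\frac{\sigma_ic_ic_i^*}{2\alpha}.\tag{2.2}$$

### 2.3 Scaling limits

Let $\mathbf W_{\mathbf x}$ be the law of Walsh Brownian motion $W=(W_1,\dots,W_N)$ on $\mathcal S$ with weights $p$, started at $\mathbf x$. Let $\Lambda$ be its local time at $0$, normalised so that $|W|-\Lambda$ is a Brownian motion. Let $T_0$ be the hitting time of $0$.

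For finite $\kappa$, define laws by their densities with respect to $\mathbf W_{\mathbf x}$ up to time $t$:
$$\mathbf Q^{\kappa}_{\mathbf x}:\quad \exp\Big(\kappa\big(|W(t)|-|\mathbf x|-\Lambda(t)\big)-\tfrac12\kappa^2t\Big)\qquad(\kappa\le0),\tag{2.3}$$
$$\mathbf Q^{\kappa,i}_{\mathbf x}:\quad e^{-\kappa\Lambda(t)}\,\frac{p_i+\kappa W_i(t)}{p_i+\kappa\mathbf x_i}\qquad(\kappa\ge0).\tag{2.4}$$
Both are martingales of mean one. For (2.4), apply Itô's formula and use that $W_i-p_i\Lambda$ is a square-integrable martingale. The first law adds the radial drift $\kappa$. The second adds the drift $\kappa/(p_i+\kappa|W|)$ on ray $i$ only.

Define $\mathbf Q^{\infty,i}_{\mathbf x}$ as follows. If $\mathbf x$ is on ray $i$, including $\mathbf x=0$, it is the three-dimensional Bessel process on that ray. Otherwise it is Brownian motion on the ray of $\mathbf x$ until it hits $0$, followed by an independent three-dimensional Bessel process on ray $i$.

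A family of functions on a countable set is *uniformly summable* if their absolute sums are bounded, and are uniformly small outside large finite sets. For a sequence $(A_L)$, consider the condition

> **(C)** The functions $|x||y|A_L(x,y)$, restricted to pairs $x,y$ in different legs, are uniformly summable.

For a convergent sequence, (C) holds if all edges between different legs lie in a fixed finite set.

**Theorem B.** *Let $A_L$ and $A_\infty$ be admissible, with $\|A_L-A_\infty\|\to0$ and $\rho(A_\infty)=1$. Let $\alpha,p$ be the constants (2.2) of $A_\infty$. Let $X^L$ be any MERW of $A_L$, started at $x_L$, and put $Z^L(t)=z(X^L_{\lfloor Lt\rfloor})/\sqrt L$. Suppose that, as $L\to\infty$ along a sequence of integers,*
$$Z^L(0)\to\mathbf x,\qquad \kappa_L:=\frac{\sqrt L\,(1-f(A_L))}{\alpha}\to\kappa\in[-\infty,\infty].$$
*If $\kappa>0$, suppose also that the exit laws converge to $m$. Then the following hold in the Skorokhod space.*

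1. *If $-\infty<\kappa\le0$, then $Z^L\Rightarrow\mathbf Q^\kappa_{\mathbf x}$.*
2. *If $0<\kappa<\infty$, then $Z^L\Rightarrow\sum_im_i\mathbf Q^{\kappa,i}_{\mathbf x}$.*
3. *If $\kappa=\infty$, then $Z^L\Rightarrow\sum_im_i\mathbf Q^{\infty,i}_{\mathbf x}$ under any one of these conditions: $(x_L)$ is bounded; all $x_L$ lie in a leg $G_i$ with $m_i=1$; or (C) holds.*
4. *If $\kappa=-\infty$, the zero path is the only possible subsequential limit.*

Both $\kappa_L$ and the exit laws converge along subsequences. So under (C) the theorem lists all possible limits.

**Corollary C.** *Suppose $f(A_\infty)=1$, and let $u,u^*,c_i,\alpha$ refer to $A_\infty$.*

1. *If $\sqrt L(A_L-A_\infty)\to\dot A$ in norm, then $\kappa=-\alpha^{-1}\sum_{x,y}u^*(x)\dot A(x,y)u(y)$.*
2. *If $A\to A_\infty$ in norm with $f(A)>1$, then $\rho(A)-1\sim(f(A)-1)^2/(2\alpha^2)$.*
3. *In the setting of Theorem B with $\kappa$ finite, sample a path of length $L$ from $x_L$ with probability proportional to its $A_L$-weight. The rescaled path converges to the law with density proportional to $e^{-\kappa\Lambda(1)}\sum_ic_i^{-1}\mathbf 1_{\{W_i(1)>0\}}$ with respect to $\mathbf W_{\mathbf x}$.*

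Part 3 covers irreducible lattice wetting models $A(x,y)=\nu(y-x)e^{U(y)}$ on $\{0,1,\dots\}$, for any centred step law $\nu$ of finite variance and any real potential with $\sum_y y|U(y)|<\infty$.

## 3. Potential theory and proof of Theorem A

Write $V=A-A_0$ and $\mathsf k(x,y)=\min(r(x),r(y))$. The letters $c,C$ denote positive constants that may change from line to line.

Fix a random variable $J$ with $EJ^2<\infty$ that stochastically dominates the absolute increments of the level and of $r$, under each $S_i$ and from every state. For $x\in G_i$ put
$$\epsilon(x)=\sum_{y\notin G_i}S_i(x,y)\big(r(x)+|r(y)|\big)\le C\,E[J;J\ge|x|].$$
Finite variance gives
$$\sum_x\epsilon(x)<\infty.\tag{3.1}$$
The product $\mathsf k(x,w)\mathsf k(w',y)$ is at most $r(x)r(w')$ and at most $r(w)r(y)$. It is therefore at most $\mathsf k(x,y)(r(w)+r(w'))$. In terms of matrix products,
$$\mathsf k\,|V|\,\mathsf k\le C\|V\|\,\mathsf k\qquad\text{for every matrix }V.\tag{3.2}$$

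**Lemma 3.1.** *Let $g_0=\sum_nA_0^n$.*

(a) *We have $g_0\le C\mathsf k$.*

(b) *For each $y$, $g_0(x,y)$ has a limit as $x\to\infty$ in $G_i$.*

(c) *Suppose $h$ is bounded on $G_i$ and $h=A_0h+e$ there, with $\sum r|e|<\infty$. Then $h$ has a limit at infinity. The convergence is uniform over families for which $re$ is uniformly summable.*

*Proof.* Let $\xi$ be the $S_i$-chain and $\tau$ its exit time from $G_i$. At the returns of the $F_i$-coordinate to a given value, the level is a centred random walk. Hence $\xi$ is recurrent, $\tau<\infty$ a.s., and $g_0(x,y)\le g_0(y,y)<\infty$.

(a) It suffices to consider $x,y\in G_i$. Put $g^{(n)}=\sum_{s<n}A_0^s$. Choose $a_0\in F_i$ from which the increment of $r$ is not a.s. zero. For $y=(l,a_0)\in G_i$, the function $h=\min(r,r(y))$ is $S_i$-superharmonic, and $(h-S_ih)(y)=c>0$ does not depend on $l$. Optional stopping at $\tau\wedge n$ gives
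$$c\,g^{(n)}(x,y)\le r(x)+E_x\big[|r(\xi_\tau)|;\tau\le n\big]\le r(x)+\sum_wg^{(n)}(x,w)\epsilon(w).$$
For all large $l$, a translate of one fixed path leads from $(l,a)$ to $(l,a_0)$ inside $G_i$. Hence $g^{(n)}(x,(l,a))\le Cg^{(n)}(x,(l,a_0))+C$.

So the finite number $\gamma=\sup_yg^{(n)}(x,y)$ satisfies, for large $R$,
$$\gamma\le Cr(x)+C_R+C\gamma\sum_{|w|>R}\epsilon(w).$$
By (3.1) we can fix $R$ so that the last term is at most $\gamma/2$. Letting $n\to\infty$ gives $g_0(x,y)\le Cr(x)$. Also $g_0(x,y)\le g_0(y,y)\le Cr(y)$.

(b) Extend $h=g_0(\cdot,y)$ by zero to $\mathbb Z\times F_i$. It is bounded, and harmonic above level $|y|$. Let $h_*$ be its lower limit at $+\infty$, attained along points of levels $n_j\to\infty$.

Every pointwise limit of the shifts of $h$ by $n_j$ is bounded and harmonic, so it is constant by recurrence. Thus, for fixed $R$, $h\to h_*$ uniformly on the window of levels $(n_j-R,n_j]$.

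By (a) and shift invariance, a chain started above $n_j$ misses this window at its first entrance to the levels $\le n_j$ with probability at most $C\sum_{n\ge1}nP(J\ge n+R)$. This tends to $0$ as $R\to\infty$. Optional stopping gives $\limsup h\le h_*$.

(c) Since $A_0^nh\to0$, we have $h=g_0e$. Apply (b) and the domination $g_0(x,y)\le Cr(y)$. ∎

**Lemma 3.2.** *If $f(A)<\infty$, then $g\le C\mathsf k$. For admissible $A'$ close enough to $A$, we have $|g'-g|\le C\|A'-A\|\,\mathsf k$.*

*Proof.* Suppose $M\ge0$ and $g_M:=\sum M^n\le C_1\mathsf k$. By (3.2), if $\|U\|$ is small in terms of $C_1$, then
$$\sum_n(M+U)^n=\sum_{j\ge0}g_M(Ug_M)^j.\tag{3.3}$$
The series converges absolutely, and its $j$th term is bounded by $C_1(C\|U\|)^j\mathsf k$. So the second assertion follows from the first.

Choose a finite set $\Omega$ such that $U=|V|\mathbf 1_{(\Omega\times\Omega)^c}$ has small norm. Write $B=B_1+B_2$ with $B_2=B\mathbf 1_{\Omega\times\Omega}$. Since $B_1\le A_0+U$, Lemma 3.1 and (3.3) give $g_1:=\sum B_1^n\le C\mathsf k$.

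Each $g(x,y)$ is finite, because adding fixed paths from $o$ to $x$ and from $y$ to $o$ bounds it by a multiple of $f$. Splitting paths at their first and last $B_2$-edges gives
$$g=g_1+g_1B_2g_1+g_1B_2\,g\,B_2g_1 .$$
The last two terms are bounded since $B_2$ has finite support, and $\mathsf k\ge1$. ∎

**Lemma 3.3.** *Suppose $f<\infty$.*

(a) *We have $Au=u+(f-1)\mathbf 1_o$, and $u^*A=u^*$ off $o$. Both $u$ and $u^*$ lie between positive constants, and the limits $c_i,c_i^*$ exist.*

(b) *There are functions $v_i\ge0$ and numbers $q_i\in(0,\infty)$ with*
$$v_i(o)=0,\qquad Av_i=v_i+q_i\mathbf 1_o,\qquad v_i=z_i+o(r)\text{ at infinity}.$$

(c) *If $h\ge0$, $Bh=h$ and $\sum_{x\ne o}A(o,x)h(x)<\infty$, then $h$ is a nonnegative combination of the $v_i$.*

(d) *Along a sequence converging to $A$ in norm, $f,c_i,q_i$ converge. After finitely many terms are discarded, the bounds and limits for $u$ and $v_i$, and the upper bound for $u^*$, are uniform.*

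*Proof.* (a) The identities follow from the definitions. Lemma 3.2 gives $u(x)\le C\sum_yr(y)A(y,o)\le C$ for $x\neq o$. On $G_i$ we have $u=A_0u+Vu$, so $c_i$ exists by Lemma 3.1(c).

For the lower bound, let $M=\min(A,A_0)$ entrywise on $G_i$, and let $d=1-M\mathbf 1$. Then $\sum rd<\infty$ by (3.1). The sub-Markov chain $M$ has a finite lifetime. For large $R$, it dies at a level above $R$ with probability at most $\sum_{|y|>R}g_0(x,y)d(y)\le\frac12$. So it visits a level $\le R$ with probability at least $\frac12$. Since $Mu\le u$, we get $u(x)\ge\frac12\min_{|y|\le R}u(y)>0$.

Put $\pi(n,a)=\pi_i(a)$ on $G_i$ and $\pi=1$ on $K$. The matrix $\hat A(x,y)=\pi(y)A(y,x)/\pi(x)$ is admissible for the time-reversed legs. It has the same $f$, and $\hat u=u^*/\pi$. This proves the assertions about $u^*$.

(b) The function $e_i=Az_i-z_i$ is absolutely summable, by (3.1) and $\|V\|<\infty$. Put $v_i=z_i+ge_i$. Lemma 3.2 and dominated convergence give $ge_i=o(r)$.

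Off $o$ we have $Bv_i=v_i$ and $v_i=\lim_nB^nz_i\ge0$. The number $q_i=(Av_i)(o)$ is finite. It is positive because some path from $o$ reaches $\{v_i>0\}$ without returning to $o$.

(c) We use the Martin representation argument. The Green function of $\hat A$ off $o$ is $\hat g(y,x)=\pi(x)g(x,y)/\pi(y)$. As a function of $y$ it is bounded, and $\hat A$-harmonic outside $\{o,x\}$. By Lemma 3.1(c), $g(x,y)/\pi(y)$ has a limit $\gamma_i(x)$ as $y\to\infty$ in $G_i$.

Let finite sets $\Omega_n$ increase to $G\setminus\{o\}$, and put $h_n=\min(h,\,n\,g\mathbf 1_{\Omega_n})$. Then $\nu_n=h_n-Bh_n\ge0$ and $B^sh_n\to0$ as $s\to\infty$, so $h_n=g\nu_n$. Since $h_n\uparrow h$, we have $\nu_n\to0$ pointwise. Also
$$\sum_yu^*(y)\nu_n(y)=\sum_{x\ne o}A(o,x)h_n(x)$$
is bounded in $n$. By (a), the total masses of the $\nu_n$ are bounded.

Along a subsequence, $\sum_{G_i}\pi\nu_n\to t_i$ for each $i$, and then $h=\sum t_i\gamma_i$. So all such $h$ lie in a space of dimension at most $N$. This space contains the $N$ linearly independent functions $v_i$, which therefore span it. The coefficient of $v_i$ in $h$ is $\lim_{G_i}h/r\ge0$.

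(d) Lemma 3.2 and the defining formulas bound $\sup|u'-u|$, $\sup|u'^*-u^*|$ and $\sup|v_i'-v_i|/r$ by $C\|A'-A\|$. ∎

**Proof of Theorem A.** Supermultiplicativity gives $A^n(y,y)\le\rho^n$ for all $y$. Shifting $y$ to infinity in $G_1$ and using Fatou's lemma gives $S_1^n(y,y)\le\rho^n$. Since $S_1$ is recurrent, $\rho\ge1$.

Let $\mathsf F(s)$ be the generating function of first-return loops by length. Then $\mathsf F(1)=f$ and $\sum_nA^n(o,o)s^n=\sum_j\mathsf F(s)^j$. Hence $\rho>1$ if and only if $f>1$.

Suppose $f>1$. On $\ell^\infty(G)$, $A_0$ is a contraction and $V$ is compact. By the analytic Fredholm theorem, $(I-sA)^{-1}$ is meromorphic for $|s|<1$. By Pringsheim's theorem, $\sum A^n(o,o)s^n$ is singular at $1/\rho$, so it has a pole there. Thus $A^n(o,o)\rho^{-n}\not\to0$.

In this situation Vere-Jones's theorem ([VJ]; see [DO, Proposition 2.1]) says that the MERW is unique and positive recurrent. Its eigenfunction $\psi(x)$ is the generating function, at $1/\rho$, of first-passage paths from $x$ to $o$.

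Suppose $f\le1$, and let $\psi>0$ solve $A\psi=\psi$ with $\psi(o)=1$. Iterating $\psi=A(\cdot,o)+B\psi$ gives $\psi\ge u$. By Lemma 3.3(c), $\psi=u+\sum t_iv_i$ with $t_i\ge0$. The equation at $o$ reads $\sum t_iq_i=1-f$, and every such choice gives a solution.

If $f=1$, then $\psi=u$. The MERW returns to $o$ with probability $f=1$, and its invariant measure $u^*u$ has infinite mass.

If $f<1$, every MERW is transient, and the vertices of the simplex are
$$\psi_i=u+\frac{1-f}{q_i}\,v_i.\tag{3.4}$$
Under the MERW of $\psi_i$, the process $(\psi_j/\psi_i)(X_n)$ is a nonnegative martingale, hence a.s. bounded. For $j\ne i$, this ratio tends to infinity along $G_j$. By transience, $G_j$ is visited only finitely often. ∎

## 4. An invariance principle for a recurrent reference chain

In Sections 4–6 we work in the setting of Theorem B and discard finitely many $L$. **The symbols $A,V,g,u,u^*,v_i,f,c_i,q_i,\rho$ refer to $A_L$, while $\alpha,p$ refer to $A_\infty$.** Constants are uniform in $L$. Norm convergence implies that the functions $(r(x)+r(y))|V(x,y)|$ are uniformly summable.

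Let $\mathcal T$ be the set of smooth functions $\varphi$ on $\mathbb R$ that vanish on $(-\infty,\varepsilon]$ for some $\varepsilon>0$ and have $\varphi''$ of compact support. Fix a nonnegative $\varphi_0\in\mathcal T$ with $\varphi_0(s)=0$ for $s\le1$ and $\varphi_0(s)=s$ for $s\ge2$.

Let $s_i(a)$ be the variance of the increment of $r$ from $(n,a)$. Its $\pi_i$-mean is $1$, so there is $\omega_i$ on $F_i$ with $(S_i-I)\omega_i=1-s_i$. For $\varphi\in\mathcal T$ and $\theta>0$, define
$$\Phi=\varphi(\theta r)+\tfrac12\theta^2\varphi''(\theta r)\,\omega_i\quad\text{on }G_i,\qquad\Phi=0\quad\text{elsewhere}.$$

**Lemma 4.1.** *As $\theta\to0$, uniformly on $G$ and in $L$,*
$$(A_0-I)\Phi=\tfrac12\theta^2\varphi''(\theta z_i)+o(\theta^2),\qquad\sum_x|V\Phi(x)|=o(\theta).$$

*Proof.* For small $\theta$, the formula defining $\Phi$ vanishes at levels $\le0$. Hence $A_0\Phi=S_i\Phi$ on $G_i$. The increments of $r$ are centred and square-integrable, and $\varphi''$ is bounded and uniformly continuous. Taylor's formula therefore gives, uniformly,
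$$(S_i-I)\varphi(\theta r)=\tfrac12\theta^2\varphi''(\theta r)s_i+o(\theta^2),$$
$$(S_i-I)\big(\varphi''(\theta r)\omega_i\big)=\varphi''(\theta r)(1-s_i)+o(1).$$
This proves the first claim. The second follows from $|\Phi|\le C\theta r\mathbf 1_{\{\theta r\ge\varepsilon\}}$ and uniform summability. ∎

**Lemma 4.2.** *For every admissible matrix with $f<\infty$, we have $q_i=\sigma_ic_i^*/2$. Consequently $c_iq_i\to\alpha p_i$ as $L\to\infty$.*

*Proof.* By construction, $q_i=\sum_xu^*(x)\,(A-I)z_i(x)$. Take $\varphi=\varphi_0$. The function $\theta z_i-\Phi$ has finite support and vanishes at $o$, and $u^*A=u^*$ off $o$. Hence
$$\theta q_i=\sum_xu^*(x)\,(A-I)\Phi(x).$$
The contribution of $V$ is $o(\theta)$. If $x\in G_i$ and $\theta r(x)>4$, comparison with the harmonic function $\theta r$ gives $|(A_0-I)\Phi(x)|\le C\theta E[J;J\ge r(x)/2]$. These terms sum to $o(\theta)$.

By Lemma 4.1, the remaining $O(1/\theta)$ terms form a Riemann sum equal to $\frac12\theta\sigma_ic_i^*\int\varphi_0''+o(\theta)$. Finally, $\int\varphi_0''=1$. ∎

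Define the stochastic matrix
$$P(x,y)=\frac{A(x,y)u(y)}{(Au)(x)} .$$
We write $P_x,E_x$ for this chain. Let $\tau_o$ be its hitting time of $o$, and let $\ell_n=\#\{s<n:X_s=o\}$. By the definition of $u$, $\tau_o<\infty$ a.s. Also $P\le CA$. If $h(o)=0$, then
$$(P-I)(h/u)=\frac{(A-I)h}{Au}.\tag{4.1}$$
In particular,
$$(v_i/u)(X_n)-(q_i/f)\,\ell_n\quad\text{is a martingale}.\tag{4.2}$$

**Lemma 4.3.** *For all $x,y$ and $n\ge1$,*
$$E_x\ell_n\le C\sqrt n,\qquad\sum_{s<n}P^s(x,y)\le C\big(r(x)+\sqrt n\big).$$
*For fixed $\lambda,T>0$, the quantity $E_x(1+\lambda/\sqrt L)^{\ell_{\lfloor LT\rfloor}}$ is bounded in $x$ and $L$.*

*Proof.* Put $\lambda_n=E_o\ell_n$, so that $E_x\ell_n\le\lambda_n$. The expected number of visits to $y$ before $\tau_o$ is $g(x,y)u(y)/u(x)\le Cr(x)$. So an excursion from $o$ visits $y\neq o$ at most $C\sum_xA(o,x)r(x)\le C$ times on average. Therefore
$$\sum_{s<n}P^s(x,y)\le C(r(x)+\lambda_n).\tag{4.3}$$

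Take $\theta=n^{-1/2}$, and let $\Phi_i$ be the test function of $\varphi_0$ on leg $i$. Summing (4.2) over $i$ gives $\lambda_n\le CE_or(X_n)$. Also $\theta r\le C+C\sum_i\Phi_i/u$. By (4.1), Lemma 4.1 and (4.3),
$$\theta\lambda_n\le C+Cn\theta^2+o(\theta)(1+\lambda_n).$$
For large $n$ the term in $\lambda_n$ on the right can be absorbed. This proves the first two bounds.

The Markov property gives $E_x\binom{\ell_n}{j}\le\lambda_n^j$. Hence $E_x(1+t)^{\ell_n}\le2$ whenever $0\le t\lambda_n\le\frac12$. Apply this with $t=\lambda/\sqrt L$ on successive blocks of length $\lceil\delta L\rceil$, for a small fixed $\delta$. ∎

We use the following characterisation, due to Barlow, Pitman and Yor [BPY], in the form of [BPP, Theorem 3.2] and [Pi, §2].

> Let $Z$ be a continuous $\mathcal S$-valued process that spends zero time at $0$. Let $\Lambda$ be continuous, nondecreasing and adapted to $Z$, with $\Lambda(0)=0$, and increasing only when $Z=0$. Suppose each $M_i=Z_i-p_i\Lambda$ is a square-integrable martingale with $\langle M_i\rangle_t=\int_0^t\mathbf 1_{\{Z_i>0\}}ds$. Then $Z$ is Walsh Brownian motion with weights $p$, and $\Lambda$ is its local time.

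From now on $\theta=L^{-1/2}$ and $\Lambda^L(t)=\alpha\theta\,\ell_{\lfloor Lt\rfloor}/f$.

**Proposition 4.4.** *If $\theta z(x_L)\to\mathbf x$, then under $P_{x_L}$*
$$(Z^L,\Lambda^L,\tau_o/L)\Rightarrow(W,\Lambda,T_0),$$
*where the limit is taken under $\mathbf W_{\mathbf x}$.*

*Proof.* **Martingales.** Let $\varphi\in\mathcal T$ be bounded. By Lemma 3.3, $c_i\Phi/u=\varphi(\theta z_i)+o(1)$ uniformly. By (4.1) and Lemma 4.1,
$$(P-I)(c_i\Phi/u)=\tfrac12\theta^2\varphi''(\theta z_i)+o(\theta^2)+e_L,\qquad\sum_x|e_L(x)|=o(\theta).$$
Lemma 4.3 gives $E\sum_{s<LT}|e_L(X_s)|\to0$. Thus
$$\varphi(Z^L_i(t))-\frac12\int_0^t\varphi''(Z_i^L)\,ds=\text{martingale}+R_L(t),\qquad E\sup_{t\le T}|R_L(t)|\to0.\tag{4.4}$$
This holds uniformly over starting points with $\theta r$ bounded.

Put $Y_i=\theta c_iv_i/u$. By Lemma 3.3, uniformly on $G$,
$$Y_i=\theta z_i+o(1)(1+\theta r).\tag{4.5}$$
By (4.2), $Y_i(X_{\lfloor Lt\rfloor})-(c_iq_i/\alpha)\Lambda^L(t)$ is a martingale, and $c_iq_i/\alpha\to p_i$.

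**Tightness.** Doob's inequality for the submartingale $\sum_iY_i(X_n)$, with Lemma 4.3, shows that $\sup_{t\le T}|Z^L(t)|$ is tight.

Given $\mathbf y\in\mathcal S$ and $\varepsilon>0$, choose $\Psi:\mathcal S\to[0,1]$ that vanishes near $\mathbf y$ and equals $1$ outside the $\varepsilon$-ball around $\mathbf y$. We may take $\Psi$ to be a constant plus a sum of bounded functions in $\mathcal T$ of the coordinates. By (4.4) and optional stopping, the process started near $\mathbf y$ leaves that ball by time $\delta$ with probability at most $C_{\mathbf y,\varepsilon}\delta+o(1)$.

A finite covering of compact sets and the strong Markov property now give Aldous's tightness criterion for $Z^L$. For $\Lambda^L$ the criterion follows from $E_x\Lambda^L(\delta)\le C\sqrt\delta$.

The expected number of jumps of $Z^L$ larger than $\varepsilon$ up to time $T$ is at most
$$CL\,P(J>\varepsilon\sqrt L)+C\sqrt L\sum_{r(x)+r(y)>\varepsilon\sqrt L}|V(x,y)|\longrightarrow0 .$$
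The jumps of $\Lambda^L$ are $O(\theta)$. So every subsequential limit $(Z,\Lambda)$ is continuous.

**Identification.** The process $\Lambda$ increases only when $Z=0$, because $\Lambda^L$ is constant on intervals where $Z^L\neq0$. Lemma 4.3 gives $E\int_0^T\mathbf 1_{\{|Z|<\varepsilon\}}ds\le C\varepsilon$, so $Z$ spends zero time at $0$.

The variables $\Lambda^L(t)$ are uniformly integrable by Lemma 4.3. So are the $Z_i^L(t)$. Indeed, apply (4.1) and Lemmas 4.1 and 4.3 to $\varphi(s)=R\varphi_0(s/R)$ with $R>|\mathbf x|$. This gives
$$\limsup_LE\big[Z_i^L(t);\,Z_i^L(t)\ge2R\big]\le Ct/R .$$
Hence $M_i=Z_i-p_i\Lambda$ is a martingale.

For $\varphi\in C_c^\infty(0,\infty)$, (4.4) shows that $\varphi(Z_i)-\frac12\int\varphi''(Z_i)ds$ is also a martingale. Comparing with Itô's formula gives $\varphi''(Z_i)\,(d\langle M_i\rangle-ds)=0$. So $d\langle M_i\rangle=ds$ on $\{Z_i>0\}$. By the occupation formula, $d\langle M_i\rangle$ does not charge $\{Z_i=0\}$.

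It follows that $\sum M_i$ is a Brownian motion. By Skorokhod's lemma, $\Lambda$ is the local time of the reflected Brownian motion $|Z|$, so it is adapted to $Z$. The characterisation above applies.

**Hitting time.** Use an almost surely convergent representation. If $t<T_0$, then $W$ is bounded away from $0$ on $[0,t]$, so $\tau_o>Lt$ eventually. If $t>T_0$, then $\Lambda(t)>0$, so $\tau_o\le Lt$ eventually. ∎

## 5. Proof of Theorem B for $\kappa<\infty$, and of Corollary C

Let $Q$ be the law of the MERW of $\psi$, and put $H=\psi/u$. Multiplying the one-step ratios gives
$$\frac{dQ}{dP}\Big|_{\mathcal F_n}=f^{\ell_n}\rho^{-n}\frac{H(X_n)}{H(X_0)}.\tag{5.1}$$

We use Le Cam's standard argument. Suppose that, under $P$, the density (5.1) at $n=\lfloor LT\rfloor$ converges jointly with $Z^L$ to a variable $D$ of mean one. Nonnegative variables that converge in law, and whose means converge to the mean of the limit, are uniformly integrable. Hence the law of $Z^L$ on $[0,T]$ under $Q$ converges to $D\cdot\mathbf W_{\mathbf x}$.

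**Finite $\kappa$.** Here $f\to1$, and
$$f^{\ell_{\lfloor LT\rfloor}}=\exp\big(-(\kappa+o(1))\Lambda^L(T)\big).$$
By splitting the sequence, we may assume that $f<1$ for all $L$, or that $f\ge1$ for all $L$.

Suppose $f<1$. By (2.1) it suffices to treat $\psi=\psi_i$. By (3.4),
$$H=1+\frac{\kappa_L\alpha}{c_iq_i}\,Y_i .$$
Lemma 4.2, (4.5) and Proposition 4.4 show that (5.1) converges to (2.4), which has mean one. When $\kappa=0$ this limit is $1$ for every $i$.

Suppose $f\ge1$. The description of $\psi$ in the proof of Theorem A gives $H(y)=E_y\rho^{-\tau_o}\le1$. Put $\beta_L=L\log\rho\ge0$. Taking expectations in (5.1) from $o$, with $n=L$, gives
$$1=e^{-\beta_L}E_o\big[f^{\ell_L}H(X_L)\big].\tag{5.2}$$
By Lemma 4.3, $f^{\ell_L}$ has bounded second moments. So $\beta_L$ is bounded.

Let $\beta$ be a subsequential limit. By Proposition 4.4, whenever $\theta z(y_L)\to\mathbf y$,
$$H(y_L)\to\mathbf W_{\mathbf y}\big[e^{-\beta T_0}\big]=e^{-\sqrt{2\beta}\,|\mathbf y|}.$$
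Passing to the limit in (5.2) gives
$$1=\mathbf W_0\Big[\exp\big(-\kappa\Lambda(1)-\beta-\sqrt{2\beta}\,|W(1)|\big)\Big].$$
The right side is strictly decreasing in $\beta$. By (2.3), it equals $1$ at $\beta=\kappa^2/2$. Therefore
$$L\log\rho\to\kappa^2/2,\tag{5.3}$$
and (5.1) converges to (2.3). This proves parts 1 and 2.

**The case $\kappa=-\infty$.** Here $f>1$ eventually, and $f\to1$. Fix $\lambda>0$ and multiply row $o$ of $A_L$ by $(1+\lambda\alpha\theta)/f$, which is at most $1$ for large $L$. The new sequence has the same limit, spectral radius at most $\rho$, and parameter $-\lambda$. By (5.3), $\liminf\beta_L\ge\lambda^2/2$. Hence $\beta_L\to\infty$.

By (5.1), the $Q_y$-law of $\tau_o$ is its $P_y$-law tilted by $\rho^{-\tau_o}$. Proposition 4.4 then gives
$$Q_y(\tau_o>\delta L)\le\frac{e^{-\beta_L\delta/2}}{P_y(\tau_o\le\delta L/2)}\to0,$$
uniformly for $\theta r(y)$ bounded.

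Suppose $Z^L\Rightarrow Z$ along a subsequence. By the Markov property, $Z^L$ vanishes somewhere in any given time interval with probability tending to one. So the infimum of $|Z|$ on every interval is $0$. By right continuity, $Z\equiv0$. This proves part 4. ∎

**Proof of Corollary C.** (1) Put $U=A_L-A_\infty$, and let $u,u^*,g$ refer to $A_\infty$. Expand first-return loops according to their number of $U$-edges. By (3.2),
$$f(A_L)=1+\sum_{j\ge0}u^*U(gU)^ju=1+u^*Uu+O(\|U\|^2).$$

(2) Apply (5.3) with $L=\lfloor\alpha^2/(f(A)-1)^2\rfloor$, for which $\kappa=-1$.

(3) The $A_L$-weight of a path is its $P$-probability times $f^{\ell_L}u(x_L)/u(X_L)$, where $u,f$ refer to $A_L$. These factors are uniformly integrable by Lemma 4.3. Since $W(1)\ne0$ a.s., Lemma 3.3 and Proposition 4.4 give the result. ∎

## 6. Proof of Theorem B for $\kappa=\infty$

The limit can now be singular with respect to Walsh Brownian motion, so (5.1) alone is not enough. By (2.1), it suffices to fix $i$ with $m_i>0$ and treat the MERW $Q$ of $\psi_i$.

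Put $b=1/(1-f)$, so that $1\le b=o(\sqrt L)$. The functions $h_j=q_jb\,\psi_j=q_jb\,u+v_j$ satisfy
$$cb\le h_j\le C(b+r)\ \text{ on }G,\qquad h_j\ge c(b+r)\ \text{ on }G_j\cup K.\tag{6.1}$$
Splitting paths at their first and last visits to $o$ gives
$$\Gamma(x,y):=\sum_nA^n(x,y)=g(x,y)+b\,u(x)u^*(y)\le C\big(b+\mathsf k(x,y)\big).$$
The Green function of $Q$ is $\Gamma_Q(x,y)=\Gamma(x,y)h_i(y)/h_i(x)$, and it is at most $\Gamma_Q(y,y)=\Gamma(y,y)$. Hence
$$\Gamma_Q(x,y)\le C(b+r(y)),\qquad\frac{\Gamma_Q(x,y)}{h_i(y)}\le C\,\frac{b+r(x)}{h_i(x)}.\tag{6.2}$$

**Lemma 6.1.** *Assume (C), and let $j\ne i$. Then $v_i$ is bounded on $G_j$ and has a limit at infinity there, both uniformly in $L$.*

*Proof.* Let $G'=\bigcup_{j\ne i}G_j$. On $G'$ we have $v_i=o(r)$, $A_0^nr\le r+g_0\epsilon\le Cr$, and $A_0^n\mathbf 1\to0$. So $A_0^nv_i\to0$. Iterating $v_i=A_0v_i+Vv_i$ gives, for $x\in G'$,
$$v_i(x)\le C\sum_{w\in G'}\sum_y\mathsf k(x,w)\,|V(w,y)|\,v_i(y).$$
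The terms with $y\in G_i$ have a bounded sum by (C). The terms with $|y|\le R$ sum to at most $C_R$. The remaining terms define a positive operator $M$ on $G'$, applied to $v_i$.

For large $R$, uniform summability gives $M\mathbf 1\le\frac12$ and $Mr\le r/2$. Iterate $v_i\le C'+Mv_i$, using $v_i\le Cr$. This yields $v_i\le2C'$ on $G'$.

By this bound and (C), the functions $r\,Vv_i$ are uniformly summable on $G_j$. Apply Lemma 3.1(c). ∎

Call a sequence of starting points *good* if it is bounded or lies in $G_i$. Along a good sequence, $h_i\ge c(b+r)$.

**Lemma 6.2.** *Let $0<\eta<1$, and let $\tau$ be the first time that $r(X)\ge\eta\sqrt L$. Suppose $r(y_L)\le\eta^2\sqrt L$, and that $(y_L)$ is good or (C) holds. Then*
$$\liminf_LQ_{y_L}\big(\tau\le\eta L,\ X_\tau\in G_i,\ r(X_\tau)\le2\eta\sqrt L\big)\ge1-C\eta,$$
*with $C$ independent of $\eta$ and of $(y_L)$.*

*Proof.* **Duration.** Summing the first bound of (6.2) over $\{r<\eta\sqrt L\}$ shows that the mean of $\tau$ is at most $C\eta^2L+o(L)$. So $Q(\tau>\eta L)\le C\eta+o(1)$.

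**Wrong leg.** For $j\ne i$, apply the maximal inequality to the nonnegative martingale $(h_j/h_i)(X_n)$.

For a good sequence, its initial value is bounded. Its infimum on $G_j\cap\{r\ge\eta\sqrt L\}$ tends to infinity, since $h_i\le Cb+o(r)$ there. So $Q(X_\tau\in G_j)\to0$.

Under (C), its initial value is at most $C(b+\eta^2\sqrt L)/b$. By Lemma 6.1, the infimum is at least $c\eta\sqrt L/b$. So $Q(X_\tau\in G_j)\le C\eta+o(1)$.

**Overshoot.** If $r(y)>2\eta\sqrt L$ and $L$ is large, then $h_i(y)\le Cr(y)$. So the probability that $X_\tau\in G_i$ and $r(X_\tau)>2\eta\sqrt L$ is at most
$$C\sum_{r(w)<\eta\sqrt L}\frac{\Gamma_Q(y_L,w)}{h_i(w)}\sum_{y\in G_i,\ r(y)>2\eta\sqrt L}A(w,y)\,r(y).\tag{6.3}$$
For a good sequence, the ratio is bounded by (6.2). Then (6.3) is at most
$$C\sqrt L\,E[J;J>\eta\sqrt L]+C\sum_w\sum_{r(y)>2\eta\sqrt L}|V(w,y)|\,r(y)\longrightarrow0 .$$
For a general sequence, (6.1) and the first bound of (6.2) show that the ratio is at most $C$ on $G_i\cup K$, and at most $Cr(w)$ on the other legs. The additional terms form a tail of the sum in (C), which tends to $0$. ∎

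We now prove part 3 in three cases.

**Case 1: $\mathbf x\ne0$ lies on ray $i$.** The function $H$ is proportional to $\theta c_iq_ib+Y_i=Y_i+o(1)$. By Proposition 4.4 and $\sqrt L(1-f)\to\infty$, the factor $f^{\ell_{\lfloor LT\rfloor}}$ converges to $\mathbf 1_{\{T<T_0\}}$, jointly with $Z^L$. So (5.1) converges to
$$\mathbf 1_{\{T<T_0\}}\,W_i(T)/\mathbf x_i .$$
This has mean one and is the density of the three-dimensional Bessel process. The convergence holds for every sequence of starting points with such a limit. It is therefore uniform over starting points in $G_i$ with $\theta r\in[\eta,2\eta]$.

**Case 2: $\mathbf x=0$.** By hypothesis, $(x_L)$ is good or (C) holds. Apply Lemma 6.2, the strong Markov property and Case 1. Outside an event of probability at most $C\eta+o(1)$, the rescaled path stays within $2\eta$ of $0$ for a time at most $\eta$. After that it is asymptotically a Bessel process on ray $i$, started in $[\eta,2\eta]$.

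The Bessel process is the norm of a three-dimensional Brownian motion, so its law is continuous in the starting point. Letting $\eta\to0$ gives $\mathbf Q_0^{\infty,i}$.

**Case 3: $\mathbf x\ne0$ lies on a ray $j\ne i$.** By hypothesis, (C) holds. Take $\eta^2<|\mathbf x|$, and let $\tau'$ be the exit time from $G_j\cap\{r>\eta^2\sqrt L\}$.

By Proposition 4.4, under $P$ the rescaled path stopped at $\tau'$ converges to Brownian motion stopped at $\eta^2$, jointly with $\tau'/L$. With probability tending to one, $X_{\tau'}\in G_j$ and $\theta r(X_{\tau'})\in[\eta^2/2,\eta^2]$.

On this event, the density (5.1) at time $\tau'$ is $H(X_{\tau'})/H(x_L)$. Here $H$ is proportional to $q_ib+v_i/u$, so the density tends to $1$ uniformly, by Lemma 6.1. Thus the total variation distance between the laws of the stopped path under $P$ and $Q$ tends to $0$.

From time $\tau'$ on, apply Lemma 6.2 and Case 1, as in Case 2. Letting $\eta\to0$ gives Brownian motion until it hits $0$, followed by an independent Bessel process on ray $i$. This completes the proof of Theorem B. ∎

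## 7. Applications and sharpness

### 7.1 The spider

In the notation of [DO], divide the weights by $2\gamma_3$ and put $\mathcal S_2=\sum_i\gamma_2^{(i)}$. Then $u=1$, $v_i=z_i$ and $q_i=\gamma_2^{(i)}/(2\gamma_3)$. Hence
$$p_i=\lim_L\frac{\gamma_2^{(i)}}{\mathcal S_2},\qquad\kappa=\lim_L\sqrt L\,\frac{2\gamma_3-\gamma_1-\mathcal S_2}{\mathcal S_2}.$$
Theorem B gives the three limits of [DO], together with the range $0<\kappa<\infty$.

Their attractive theorem lets some limiting weights $\gamma_2^{(i)}$ vanish. Sections 4 and 5 apply unchanged to that case, because $g,u,v_i$ do not depend on those weights, and for $f\ge1$ only $\sum q_i>0$ is used.

In the repulsive case the mixture weights are given by (2.1). If $x_L\ne o$ they can differ from $\mu_i$ even when $\mathbf x=0$, so [DO, Theorem 4.3] needs this adjustment.

### 7.2 The true spider lattice

The graph of [DO, §5.1] has $M$ rays, with neighbouring rays joined at every level. After division by $2(\gamma_3+\gamma_4)$, it is admissible with a *single* leg. Here $F_1=\mathbb Z/M\mathbb Z$ and
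$$\sigma_1^2=\frac{\gamma_3}{\gamma_3+\gamma_4},\qquad f=\frac{\gamma_1+M\gamma_2}{2(\gamma_3+\gamma_4)} .$$
By Theorem A, the normalised positive $\rho$-eigenfunction is unique in every phase. It is therefore rotation invariant, which answers the question raised there. Theorem B gives the radial scaling limits for fixed $M$. We do not treat $M\to\infty$.

### 7.3 The range-$k$ model

Let $A$ be irreducible on $\{0,1,\dots\}$. For $n\ge k$, let its nonzero entries be $A(n,n\pm j)=\gamma$ with $1\le j\le k$. Let the first $k$ rows be arbitrary and finitely supported. In [DO, §5.2], the case where one of these rows sums to more than $2\gamma k$ is described as out of reach. The matrix $A/(2\gamma k)$ is admissible, so Theorems A and B apply, and the phase can be computed as follows.

For $\lambda>1$, the equation $\sum_{j=1}^k(t^j+t^{-j})=2k\lambda$ has no root on the unit circle. By symmetry it has $k$ roots inside, counted with multiplicity. For $\lambda=1$ it has $k-1$ roots inside and a double root at $1$. Let $\Pi_\lambda$ be the monic polynomial of degree $k$ whose roots are the inner roots, together with $1$ if $\lambda=1$. Define
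$$t^n\equiv\sum_{j<k}h_\lambda(n,j)\,t^j\pmod{\Pi_\lambda},\qquad M_\lambda(l,j)=\frac1{2\gamma k\lambda}\sum_nA(l,n)h_\lambda(n,j)\quad(0\le l,j<k).$$

**Claim.** *The MERW is transient, null recurrent or positive recurrent according as the Perron root of $M_1$ is less than, equal to or greater than $1$. In the first two cases $\rho=2\gamma k$. In the third, $\rho=2\gamma k\lambda$ for the unique $\lambda>1$ at which $M_\lambda$ has Perron root $1$.*

*Proof.* The sequence $h_\lambda(\cdot,j)$ is bounded, equals $\delta_{nj}$ for $n<k$, and solves the $\lambda$-eigenvalue equation of the free walk $\xi$ for $n\ge k$. By optional stopping, $h_\lambda(n,j)=E_n[\lambda^{-\tau};\xi_\tau=j]$, where $\tau$ is the entrance time to $\{0,\dots,k-1\}$.

So $M_\lambda$ is the first-return matrix of $A/(2\gamma k\lambda)$ to this set, and
$$\sum_n\frac{A^n(0,0)}{(2\gamma k\lambda)^n}=\sum_nM_\lambda^n(0,0).$$
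The matrix $M_\lambda$ is irreducible. Its Perron root is continuous in $\lambda\ge1$ and decreases strictly to $0$. The claim follows from Theorem A. ∎

### 7.4 The first moment cannot be lowered

Fix $1<d<2$. Consider the recurrent birth-and-death chain with $Q(0,1)=1$ and $Q(n,n\pm1)=\frac12\pm\frac{d-1}{4n}$. Put
$$A(n,n+1)=A(n+1,n)=\sqrt{Q(n,n+1)\,Q(n+1,n)}=\tfrac12+O(n^{-2}).$$
With the simple random walk as $S_1$, we have $\sum(1+|x|+|y|)^s|A-A_0|(x,y)<\infty$ for every $s<1$.

The chain $Q$ is a recurrent Doob transform of $A$, so it is the unique MERW. By Lamperti's invariance principle [La], its diffusive limit from $0$ is the Bessel process of dimension $d$. This is none of the laws in Theorem B.

### 7.5 Condition (C) cannot be dropped

Take two simple-random-walk legs and $K=\{o\}$. Give each edge into $o$ the weight $\frac12$, and each edge out of $o$ the weight $1/(2+\sqrt2)$. For $n\ge1$, add a directed edge from level $n$ of leg 1 to level $n$ of leg 2, with weight
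$$\frac{2\sqrt{n+1}-\sqrt n-\sqrt{n+2}}{2(n+1)}\asymp n^{-5/2}.$$
This matrix is admissible, and (C) fails.

Let $\psi=\sqrt{n+1}$ on leg 1, $\psi=n+1$ on leg 2, and $\psi(o)=1$. Then $A\psi=\psi$, so $\rho\le1$. Theorem A and the growth of $\psi$ give $f<1$ and $\psi=\psi_2$.

Since $Au\le u$, the function $u/\psi$ is superharmonic for this MERW. Start at level $\lfloor\sqrt L\rfloor$ of leg 1. The probability of ever visiting a level below $\eta\sqrt L$ of leg 1 is then at most $C\sqrt\eta+o(1)$. Under $\mathbf Q^{\infty,2}_{\mathbf x}$ the corresponding probability is $1$, so the conclusion of part 3 fails. Uchiyama [Uc] found a similar effect for bridges conditioned to avoid a finite set when the third moment is infinite.

## References

- [AAK] M. Abért, A. Arras, J. Kim, *The Uniform Random Walk on graphs, loop processes and graphings*, arXiv:2512.09166.
- [BPP] V. Bogdanskii, I. Pavlyukevich, A. Pilipenko, *Limit behaviour of random walks on $\mathbb Z^m$ with two-sided membrane*, arXiv:2108.02193.
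- [BPY] M. Barlow, J. Pitman, M. Yor, *On Walsh's Brownian motions*, Séminaire de Probabilités XXIII (1989), 275–293.
- [CGZ] F. Caravenna, G. Giacomin, L. Zambotti, *Sharp asymptotic behavior for wetting models in (1+1)-dimension*, arXiv:math/0511376.
- [DeO] J.-D. Deuschel, T. Orenshtein, *Scaling limit of wetting models in 1+1 dimensions pinned to a shrinking strip*, arXiv:1804.02248.
- [DG] D. Dolgopyat, I. Goldsheid, *Constructive approach to limit theorems for recurrent diffusive random walks on a strip*, arXiv:2008.11072.
- [DGO] T. Duboux, L. Gerin, Y. Offret, *Maximal Entropy Random Walks in $\mathbb Z$: Random and non-random environments*, arXiv:2503.15957.
- [DO] T. Duboux, Y. Offret, *Maximum Entropy Random Walks: the Infinite Setting and the Example of Spider Networks with their Scaling Limits*, arXiv:2203.05274.
- [La] J. Lamperti, *A new class of probability limit theorems*, J. Math. Mech. 11 (1962), 749–772.
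- [Na] J. Najnudel, *Penalizations of Walsh Brownian motion*, arXiv:math/0610564.
- [Pi] A. Pilipenko, *Functional limit theorems for perturbed random walks*, arXiv:2609.17262.
- [PP] I. Pavlyukevich, A. Pilipenko, *Walsh's Brownian Motion and Donsker Scaling Limits of Perturbed Random Walks*, arXiv:2310.10809.
- [RVY] B. Roynette, P. Vallois, M. Yor, *Limiting laws associated with Brownian motion perturbed by its maximum, minimum and local time II*, arXiv:math/0510575.
- [So] J. Sohier, *Finite size scaling for homogeneous pinning models*, arXiv:0802.1040.
- [Uc] K. Uchiyama, *Scaling limits of random walk bridges conditioned to avoid a finite set*, arXiv:1905.01120.
- [VJ] D. Vere-Jones, *Ergodic properties of nonnegative matrices I*, Pacific J. Math. 22 (1967), 361–386.
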